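\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\den}{den}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Algebroid Solutions of the Third and Fifth Painlev\'e Equations for Arbitrary Values of the Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
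\maketitle

\begin{abstract}
\noindent
All finitely valued solutions of the third (types $D_6$, $D_7$, $D_8$) and the fifth Painlev\'e equations are determined,
for all values of the parameters and with no assumption on the behaviour at the origin. Every such solution is shown to be
algebroid. The solutions are listed explicitly, together with their numbers of branches and the exact conditions for their
existence at integer exponents. The proof rests on a theorem, valid in any rank and in the presence of irregular
singularities, that an isomonodromy deformation with finite branching at a collision point has an algebraic singularity there.

\medskip
\noindent\textbf{Key Words.} Painlev\'e equation, algebroid function, isomonodromy deformation, Birkhoff factorization
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
The subject of this paper is the third and the fifth Painlev\'e equations,
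\begin{gather}
y''=\frac{(y')^2}{y}-\frac{y'}{\tau}+\frac{c_1y^2+c_2}{\tau}+c_3y^3+\frac{c_4}{y},\qquad y=y(\tau),\label{eq:P3}\\
y''=\Big(\frac1{2y}+\frac1{y-1}\Big)(y')^2-\frac{y'}{t}+\frac{(y-1)^2}{t^2}\Big(c_1y+\frac{c_2}{y}\Big)
+\frac{c_3y}{t}+\frac{c_4y(y+1)}{y-1},\qquad y=y(t),\label{eq:P5}
\end{gather}
with arbitrary $c_1,\ldots,c_4\in\mathbb{C}$. A particular case of \eqref{eq:P3} is the degenerate third Painlev\'e equation
\begin{equation}\label{eq:dP3}
u''=\frac{(u')^2}{u}-\frac{u'}{\tau}+\frac{-8\varepsilon u^2+2ab}{\tau}+\frac{b^2}{u},\qquad
\varepsilon=\pm1,\quad b\neq0,\quad a\in\mathbb{C}.
\end{equation}
By the Painlev\'e property \cite{GLS}, every solution is meromorphic on the universal covering of $\mathbb{C}\setminus\{0\}$.
We regard solutions as functions on this covering. A solution is \emph{$n$-valued} if $n$ is the least natural number such
that it is invariant under $t\mapsto t\me^{2\pi\mi n}$. It is \emph{algebroid} if it satisfies a polynomial equation whose
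coefficients are meromorphic in $\mathbb{C}$; equivalently, it has a convergent Puiseux expansion, with finitely many negative
powers, at the origin. An algebroid solution is finitely valued. The converse is not obvious, since the origin could be an
essential singularity or an accumulation point of poles.

Kitaev and Vartanian \cite[Theorem 3.1]{KV23} determined the algebroid solutions of \eqref{eq:dP3} for $a=0$: there is one
family $u\sim c\,\tau^{1-4\rho}$, $c\neq0$, for each rational $2\rho\in(0,1)$. Their proof starts from the Puiseux expansion.
We remove the restriction on the equation and the assumption on the origin. Our main result, Theorem~\ref{th:main}, states
that every finitely valued solution of \eqref{eq:P3} or \eqref{eq:P5} is algebroid, and lists all of them.

Let us place this among earlier work. For \eqref{eq:dP3} with $a\notin\mi\mathbb{Z}$, Kitaev and Vartanian \cite{KV25} have
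since classified the small-$\tau$ asymptotics of all solutions in terms of the monodromy data; for these $a$, the finitely
valued solutions can be extracted from their results. They point out that no such classification had been completed for the
general third and fifth equations. The case of \eqref{eq:P3} which reduces to the radial sine-Gordon equation is studied in
detail by Guest and Hertling \cite{GH}. Many local expansions for \eqref{eq:P3} and \eqref{eq:P5} are known: the generic ones
are due to Jimbo \cite{Jimbo} and Shimomura \cite{Sh87}, further ones for \eqref{eq:P5} are in \cite{BP,Sh16}, and solutions
meromorphic at the origin are studied by Kaneko and Ohyama \cite{KO} and by Kitaev \cite{Kit19}. We claim no novelty for the
individual series in our list. What we prove is that, for every value of the parameters, the list is exact.

For the sixth Painlev\'e equation, Iwasaki \cite{Iw} proved that finite branching at a fixed singular point forces a Puiseux
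expansion, by a case-by-case study of the dynamics on cubic surfaces. Cousin \cite{Cousin} obtained a global analogue for
logarithmic connections, under mildness and semisimplicity (or rank-two) hypotheses. These results do not cover the irregular
singularities that underlie \eqref{eq:P3} and \eqref{eq:P5}. The solutions of the first, second, and fourth equations are
single-valued, and the finitely valued solutions of the sixth are algebraic \cite{Iw} and classified \cite{LT}. Thus,
Theorem~\ref{th:main} completes the description of the finitely valued solutions of the six Painlev\'e equations.

The paper is organized as follows. In Section~\ref{sec:local}, we find all solutions with a Puiseux expansion. The only delicate
point is the obstruction that arises at an integer exponent; it is computed with the help of a Fuchs--Garnier pair.
In Section~\ref{sec:mon}, we prove that finite branching implies a Puiseux expansion, for isomonodromy deformations of any rank.
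We cut the spectral sphere along a circle and glue the two halves through a Riemann--Hilbert problem. This idea goes back to
Jimbo \cite{Jimbo} and was developed by Gavrylenko and Lisovyy \cite{GL}, and by Cafasso, Gavrylenko, and Lisovyy \cite{CGL}.
Our use of it requires no genericity assumption and no computation of Stokes multipliers. In Section~\ref{sec:alg}, these
results are combined into the classification, which is then written out for \eqref{eq:dP3}.

Both equations are treated at once. Put $\delta=t\,\md/\md t$ and $f(w)=w^2-\eta$, where $\eta\in\{0,1\}$, and consider
\begin{equation}\label{eq:E}
\delta^2\lambda=\frac{\lambda(\delta\lambda)^2}{f(\lambda)}+f(\lambda)(\alpha t+\beta t^2\lambda)
+\frac{\gamma(\lambda^2+\eta)+\kappa\lambda}{f(\lambda)},\qquad f(\lambda)\not\equiv0.
\end{equation}
Equations \eqref{eq:P3} and \eqref{eq:P5} are, respectively, equivalent to \eqref{eq:E} with
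\begin{align}
&\eta=0,\quad y=\tau\lambda,\quad t=\tau^2,&&(\alpha,\beta,\gamma,\kappa)=\tfrac14(c_1,c_3,c_2,c_4),\label{eq:to3}\\
&\eta=1,\quad y=\frac{\lambda+1}{\lambda-1},&&(\alpha,\beta,\gamma,\kappa)=\big(-\tfrac{c_3}2,-\tfrac{c_4}2,-2(c_1+c_2),-4(c_1-c_2)\big).
\label{eq:to5}
\end{align}
The classification is expressed through two polynomials and a sequence of finite sets:
\begin{equation}\label{eq:PhiPsi}
\Phi(\sigma)=\eta\sigma^4+\kappa\sigma^2+\gamma^2,\qquad
\Psi(\sigma)=\beta\sigma^2-\alpha^2,\qquad
J_m=\{1-m,3-m,\ldots,m-1\}.
\end{equation}
We assume throughout that $\Phi\not\equiv0$ and $\Psi\not\equiv0$. Otherwise the equation is elementary; this case is settled in
Remark~\ref{rem:elementary}. We write $\den\sigma$ for the denominator of $\sigma\in\mathbb{Q}$ in lowest terms.

\section{The Solutions with a Puiseux Expansion at the Origin}\label{sec:local}
\subsection{The Fuchs--Garnier Pair}
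Fix $\nu$ with $\nu^2=\beta$, and put $\hat\alpha=\alpha-\nu$; note that $(\nu,\hat\alpha)\neq(0,0)$. Consider the following
system for $X=(\lambda,p,\zeta)$:
\begin{equation}\label{eq:sys}
\delta\lambda=p+\nu tf(\lambda),\qquad
\delta p=\hat\alpha tf(\lambda)+2\lambda\zeta-\gamma,\qquad
\delta\zeta=\hat\alpha tp-\nu t(2\lambda\zeta-\gamma).
\end{equation}
It has the first integral $2f(\lambda)\zeta-p^2-2\gamma\lambda$. Given $\lambda$ with $f(\lambda)\not\equiv0$, define $p$ by the
first equation in \eqref{eq:sys}, and $\zeta$ by
\begin{equation}\label{eq:int}
2f(\lambda)\zeta-p^2-2\gamma\lambda=\kappa.
\end{equation}
The second equation in \eqref{eq:sys} then becomes \eqref{eq:E}, and the third follows from it by differentiating \eqref{eq:int}.
So \eqref{eq:E} is equivalent to \eqref{eq:sys}, \eqref{eq:int}. Define
\begin{gather}
P=\begin{pmatrix}\nu&0\\2\hat\alpha&-\nu\end{pmatrix},\qquad
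Q=\begin{pmatrix}0&1\\2\zeta&0\end{pmatrix},\qquad
R=\begin{pmatrix}p&-\lambda\\2\lambda\zeta-2\gamma&-p\end{pmatrix},\label{eq:PQR}\\
\cA=\frac12\Big(tP+\frac{wQ+R}{f(w)}\Big),\qquad
\cB=\frac12\big(t(w+\lambda)P+Q\big).\label{eq:AB}
\end{gather}
The pair $\partial_wY=\cA Y$, $\delta Y=\cB Y$ is a common form for the familiar pairs of the third and fifth equations
(cf.\ \cite{JM}).

\begin{proposition}\label{prop:Lax}
Let $X(t)$ be any function, and write \eqref{eq:sys} as $\delta X=F(t,X)$. Let $\dot Q$ and $\dot R$ be the differentials of
$Q$ and $R$, as functions of $X$, applied to the vector $\delta X-F(t,X)$. Then
\begin{equation}\label{eq:curv}
\cC:=\delta\cA-\partial_w\cB+[\cA,\cB]=\frac{w\dot Q+\dot R}{2f(w)}.
\end{equation}
In particular, the pair is compatible for every solution of \eqref{eq:E}.
\end{proposition}
\begin{proof}
Expanding the commutator gives
\[
4f(w)\,\cC=w\big(2\delta Q-t[P,R+\lambda Q]\big)+\big(2\delta R-t[P,\eta Q+\lambda R]-[Q,R]\big),
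\]
where
\begin{gather*}
[P,Q]=\begin{pmatrix}-2\hat\alpha&2\nu\\-4\nu\zeta&2\hat\alpha\end{pmatrix},\qquad
[Q,R]=\begin{pmatrix}4\lambda\zeta-2\gamma&-2p\\4p\zeta&2\gamma-4\lambda\zeta\end{pmatrix},\\
[P,R]=\begin{pmatrix}2\hat\alpha\lambda&-2\nu\lambda\\4\hat\alpha p-4\nu(\lambda\zeta-\gamma)&-2\hat\alpha\lambda\end{pmatrix}.
\end{gather*}
Both brackets vanish when $\delta X$ is replaced by $F(t,X)$, and this gives \eqref{eq:curv}.
\end{proof}

\begin{remark}\label{rem:elementary}
For $\eta=0$, the substitution $\lambda\mapsto1/(t\lambda)$ preserves the form of \eqref{eq:E}. It replaces
$(\alpha,\beta,\gamma,\kappa)$ by $(-\gamma,-\kappa,-\alpha,-\beta)$, and hence $(\Phi,\Psi)$ by $(-\Psi,-\Phi)$.

If $\Psi\equiv0$, then $\zeta$ in \eqref{eq:sys} is constant and $\delta^2\lambda=2\zeta\lambda-\gamma$. So $\lambda$ is a linear
combination of $1$ and $t^{\pm\sqrt{2\zeta}}$, or a polynomial in $\ln t$. It is finitely valued iff it is constant or
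$\sqrt{2\zeta}\in\mathbb{Q}\setminus\{0\}$, and then it is algebraic. If $\Phi\equiv0$, then $\eta=0$, and the above substitution
leads to the previous case.
\hfill$\blacksquare$\end{remark}

\subsection{Existence}
We use the Briot--Bouquet theorem in the following form \cite{GS}: if $F$ is holomorphic at $(0,X_0)$ and $F(0,X_0)=0$, then
every formal power series solution of $x\,\md X/\md x=F(x,X)$ with $X(0)=X_0$ converges.

\begin{lemma}\label{lem:BB}
Let $F$ be as above, and let $\Lambda=\partial_XF(0,X_0)$. Consider the solutions of $\delta X=F(t,X)$, $X(0)=X_0$, that are
holomorphic functions of some root of $t$.
\begin{enumerate}
\item[\rm(1)] If $\Lambda$ has no positive rational eigenvalue, there is exactly one, and it is holomorphic in $t$.
\end{enumerate}
Suppose now that $\Lambda$ has exactly one positive rational eigenvalue $\sigma$, which is simple, with eigenvector $e$.
\begin{enumerate}
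\item[\rm(2)] If $\sigma\notin\mathbb{N}$, the solutions are $X^0(t)+ct^\sigma e+o(t^\sigma)$, one for each $c\in\mathbb{C}$,
where $X^0$ is a solution holomorphic in $t$. All of them are holomorphic in $t^{1/\den\sigma}$.
\item[\rm(3)] If $\sigma=m\in\mathbb{N}$, there are a polynomial $X^0=X_0+\dots+X_mt^m$ and a number $\Omega$ such that
\begin{equation}\label{eq:Omega}
\delta X^0-F(t,X^0)=\Omega t^me+\cO(t^{m+1}).
\end{equation}
If $\Omega\neq0$, there are no solutions. If $\Omega=0$, the solutions are $X^0+ct^me+\cO(t^{m+1})$, one for each $c\in\mathbb{C}$,
and they are holomorphic in $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute $X=X_0+\sum X_qt^q$, $q\in\frac1n\mathbb{N}$. Then $(q-\Lambda)X_q$ equals a polynomial in the $X_{q'}$ with $0<q'<q$, and
$q-\Lambda$ is invertible for $q\neq\sigma$. By induction, $X_q=0$ unless $q$ lies in the additive semigroup generated by $1$ and
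$\sigma$; in case (1), or if $X_\sigma=0$, only integer $q$ occur. In case (2), the equation for $q=\sigma$ is therefore
$(\sigma-\Lambda)X_\sigma=0$. In case (3), the whole space is the direct sum of $\mathbb{C}e$ and the image of $m-\Lambda$. This gives
\eqref{eq:Omega}, and the equation for $q=m$ is solvable iff $\Omega=0$. Convergence follows from the Briot--Bouquet theorem with
$x=t^{1/n}$.
\end{proof}

\begin{proposition}\label{prop:classes}
Every algebroid solution of \eqref{eq:E} belongs to exactly one of the following classes, according to its behaviour as $t\to0$.
\begin{enumerate}
\item[\rm(a)] $\lambda\sim ct^{-\sigma}$, with $\sigma\in\mathbb{Q}\cap(0,1)$ and $c\neq0$. For each such $\sigma$ and $c$ there is exactly
one algebroid solution, and it is meromorphic in $t^{1/\den\sigma}$.
\item[\rm(b)] $\lambda\to\lambda_0=\gamma/\sigma^2$, where $\sigma\neq0$ and $\Phi(\sigma)=0$.
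\item[\rm(c)] $t\lambda\to-\alpha/\beta$, where $\alpha\beta\neq0$. In this case, let $\pm\sigma$ be the roots of $\Psi$.
\item[\rm(d)] $\eta=1$, $\gamma=\kappa=0$, and $\lambda\to\lambda_0\neq\pm1$. For each such $\lambda_0$ there is exactly one algebroid
solution, and it is holomorphic at $t=0$.
\end{enumerate}
In classes {\rm(b)} and {\rm(c)}, respectively, the functions $\lambda$ and $t\lambda$ are precisely the first components of the solutions
given by Lemma~\ref{lem:BB} for a certain system. The nonzero eigenvalues of its matrix $\Lambda$ are $\pm\sigma$, they are simple, and
their eigenvectors have first component $1$. The only exception is that, if $f(\lambda_0)=0$ in {\rm(b)}, the constant $\lambda\equiv\lambda_0$
must be discarded.
\end{proposition}
\begin{proof}
For $\lambda\not\equiv0$, rewrite \eqref{eq:E} as
\begin{equation}\label{eq:log}
\delta^2\ln\lambda=\frac{\eta(\delta\ln\lambda)^2}{f(\lambda)}+\frac{f(\lambda)}{\lambda^2}(\alpha t\lambda+\beta t^2\lambda^2)
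+\frac{\gamma(\lambda^2+\eta)+\kappa\lambda}{\lambda f(\lambda)}.
\end{equation}
For a nonzero Puiseux series, $\delta\ln\lambda$ is bounded and $\delta^2\ln\lambda\to0$.

Suppose first that $\lambda\to\infty$. Then \eqref{eq:log} gives $\alpha t\lambda+\beta t^2\lambda^2\to0$. Hence either $t\lambda\to0$, which
is (a), or $t\lambda\to-\alpha/\beta\neq0$, which is (c). The right-hand side of \eqref{eq:log} is a holomorphic function of
$1/\lambda$, $t\lambda$, and $\delta\ln\lambda$ for small $1/\lambda$, and it equals $\alpha t\lambda+\beta t^2\lambda^2$ when $1/\lambda=0$.

In case (a), put $\lambda=ct^{-\sigma}\me^{v}$ and $x=t^{1/\den\sigma}$. Both $1/\lambda$ and $t\lambda$ are holomorphic in $(x,v)$ and vanish
at $x=0$. The system for $(v,\delta v)$ in the variable $x$ therefore has nilpotent $\Lambda$, and Lemma~\ref{lem:BB}(1) applies.

In case (c), put $\mu=t\lambda$. The system for $(\mu,\delta\mu)$ is holomorphic at $t=0$, $(\mu,\delta\mu)=(-\alpha/\beta,0)$. At $t=0$ it reads
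$\delta^2\ln\mu=\alpha\mu+\beta\mu^2$, so $\Lambda=\left(\begin{smallmatrix}0&1\\\alpha^2/\beta&0\end{smallmatrix}\right)$, as required.

Suppose now that $\lambda\to\lambda_0\in\mathbb{C}$. Then $p\to0$ and $\delta p\to0$. If $\eta=0$, then $\lambda_0\neq0$, because \eqref{eq:log}
gives $\gamma/\lambda+\kappa/\lambda^2\to0$ and $(\gamma,\kappa)\neq(0,0)$. So at least one of $\lambda_0$ and $f(\lambda_0)$ is nonzero.
By the second equation in \eqref{eq:sys}, or by \eqref{eq:int}, $\zeta$ has a finite limit, which we denote by $\sigma^2/2$. In the limit,
these two equations become
\begin{equation}\label{eq:equil}
\gamma=\sigma^2\lambda_0,\qquad \kappa=-\sigma^2(\lambda_0^2+\eta).
\end{equation}
For $\sigma\neq0$, this means that $\lambda_0=\gamma/\sigma^2$ and $\Phi(\sigma)=0$. For $\sigma=0$, it means that $\gamma=\kappa=0$, so $\eta=1$.

Conversely, assume \eqref{eq:equil}. Then $X_0=(\lambda_0,0,\sigma^2/2)$ is a zero of $F(0,X)$ for the system \eqref{eq:sys}, and every solution
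starting from it satisfies \eqref{eq:int}. Here
\[
\Lambda=\begin{pmatrix}0&1&0\\\sigma^2&0&2\lambda_0\\0&0&0\end{pmatrix}
\]
has the eigenvalues $0,\pm\sigma$, and $e=(1,\sigma,0)$. Finally, such a solution has $f(\lambda)\equiv0$ iff $f(\lambda_0)=0$ and it is the
constant solution $X\equiv X_0$.
\end{proof}

\subsection{Integer Exponents}
It remains to decide when $\Omega=0$ in Lemma~\ref{lem:BB}(3).

\begin{proposition}\label{prop:resb}
Let $m\in\mathbb{N}$ and $\Phi(m)=0$. Class {\rm(b)} with $\sigma=m$ is nonempty iff
\begin{equation}\label{eq:resb}
\Psi(j)=0\ \text{ for some }j\in J_m,\qquad\text{or}\qquad \eta=1\ \text{ and }\ \gamma/m\in J_{m+1}.
\end{equation}
\end{proposition}
\begin{proof}
Evaluate \eqref{eq:AB} on the polynomial $X^0$ of \eqref{eq:Omega}, with $e=(1,m,0)$. At $t=0$ we have
$Q=Q_0=\left(\begin{smallmatrix}0&1\\m^2&0\end{smallmatrix}\right)$ and $R=-\lambda_0Q_0$. The vectors $e_\pm=(1,\pm m)^T$ satisfy
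$Q_0e_\pm=\pm me_\pm$. By Proposition~\ref{prop:Lax},
\[
\cC=\frac{\Omega t^m}{2f(w)}\begin{pmatrix}m&-1\\m^2&-m\end{pmatrix}+\cO(t^{m+1}),\qquad\text{so}\qquad
\cC e_-=\frac{m\Omega t^m}{f(w)}\,e_++\cO(t^{m+1}).
\]
Put $\chi=m(w-\lambda_0)/(2f(w))$, so that $\cA e_\pm=\pm\chi e_\pm$ at $t=0$. The operators
\[
\nabla_t=\delta-\tfrac m2-\cB,\qquad \nabla_w=\partial_w-\chi-\cA
\]
satisfy $[\nabla_t,\nabla_w]=-\cC$. To leading order in $t$, the operator $\nabla_t$ multiplies $t^je_-$ by $j$ and $t^je_+$ by $j-m$.
We can therefore find $\psi=e_-+\psi_1(w)t+\dots+\psi_m(w)t^m$, with $\psi_m$ proportional to $e_-$, such that
\begin{equation}\label{eq:psi}
\nabla_t\psi=C(w)t^me_++\cO(t^{m+1}).
\end{equation}
The variable $w$ enters $\cB$ only through $twP/2$. Hence the $\psi_j$ and $C$ are polynomials, with $\deg\psi_j\leqslant j$ and
$\deg C\leqslant m$.

We have $\nabla_w\psi=\cO(t)$ and
\[
\nabla_t(\nabla_w\psi)=\nabla_w\nabla_t\psi-\cC\psi=\Big(C'-2\chi C-\frac{m\Omega}{f(w)}\Big)t^me_++\cO(t^{m+1}).
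\]
Comparing the coefficients of $t,\ldots,t^{m-1}$, we get $\nabla_w\psi=\cO(t^m)$. The coefficient of $t^m$ on the left is then a multiple of
$e_-$. Therefore
\begin{equation}\label{eq:L}
\cL C=m\Omega,\qquad\text{where}\quad\cL=f(w)\partial_w-m(w-\lambda_0).
\end{equation}

The operator $\cL$ raises the degree of a nonzero polynomial by one, unless that degree is $m$. So a polynomial of degree less than $m$
with constant image is zero. Let $C_m$ be the coefficient of $w^m$ in $C$. If $C_m=0$, then $C=0$ and $\Omega=0$. If $C_m\neq0$, then
$\Omega=0$ iff $\ker\cL$ contains a nonzero polynomial. Indeed, such a polynomial has degree $m$, and subtracting a suitable multiple of it
from $C$ gives zero. The kernel is spanned by
\[
(w-1)^{m(1-\lambda_0)/2}(w+1)^{m(1+\lambda_0)/2}\quad(\eta=1),\qquad\qquad w^m\me^{m\lambda_0/w}\quad(\eta=0).
\]
The first function is a polynomial iff $m\lambda_0=\gamma/m\in J_{m+1}$. The second is not a polynomial, since $\lambda_0\neq0$.

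To see when $C_m=0$, retain in \eqref{eq:psi} only the terms $(tw)^j$, and put $z=tw$ and $\vartheta=z\,\md/\md z$. This shows that $C_m=0$ iff
the system $2\vartheta Y=(Q_0+zP)Y$ has a formal solution $z^{-m/2}(e_-+\cO(z))$. Write its first component as
$\me^{-\nu z/2}\phi$, with $\phi=\sum_{j\geqslant0}\phi_jz^{j-m/2}$ and $\phi_0=1$. The system is equivalent to
$4\vartheta(\vartheta\phi-\nu z\phi)=(m^2+2\hat\alpha z)\phi$, that is,
\[
2j(j-m)\phi_j=\big(\alpha+\nu(2j-m-1)\big)\phi_{j-1}.
\]
This is solvable iff $\prod_{j\in J_m}(\alpha+\nu j)=0$. Since $J_m=-J_m$, this is the first condition in \eqref{eq:resb}.
\end{proof}

\begin{proposition}\label{prop:resc}
Let $m\in\mathbb{N}$ and $\Psi(m)=0$. Class {\rm(c)} is nonempty iff
\begin{equation}\label{eq:resc}
\Phi(j)=0\ \text{ for some }j\in J_m.
\end{equation}
\end{proposition}
\begin{proof}
For $\eta=0$, the substitution of Remark~\ref{rem:elementary} interchanges classes (b) and (c), and Proposition~\ref{prop:resb} applies.

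For $\eta=1$, we use a form of Gromak's B\"acklund transformation (see \cite{GLS}). Take $\nu=\alpha/m$, so that class (c) is characterized by
$\lambda\sim-m/(\nu t)$. Choose $s_1,s_2$ with $s_1s_2=\gamma$, $s_1^2+s_2^2=-\kappa$, and $\mathrm{Re}\,s_1\leqslant0$. The roots of $\Phi$
are $\pm s_1$ and $\pm s_2$. Consider the system
\begin{equation}\label{eq:BT}
\delta\lambda=\nu t\tilde\lambda f(\lambda)-s_1\lambda+s_2,\qquad
\delta\tilde\lambda=-\nu t\lambda f(\tilde\lambda)-(1-s_1)\tilde\lambda+m.
\end{equation}
If $f(\lambda)\not\equiv0$, the first equation defines $\tilde\lambda$, and the second one becomes
\[
\delta^2\lambda=\frac{\lambda(\delta\lambda)^2}{f(\lambda)}+f(\lambda)(\nu mt+\nu^2t^2\lambda)
+\frac{(s_1\lambda-s_2)(s_2\lambda-s_1)}{f(\lambda)},
\]
which is \eqref{eq:E}. The system is invariant under $\lambda\leftrightarrow\tilde\lambda$, $(\nu,s_1,s_2,m)\mapsto(-\nu,1-s_1,m,s_2)$.
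Hence, if $f(\tilde\lambda)\not\equiv0$, it is equivalent to equation \eqref{eq:E} for $\tilde\lambda$ with the parameters
\[
\tilde\alpha=-\nu s_2,\qquad\tilde\beta=\beta,\qquad\tilde\gamma=m(1-s_1)\neq0,\qquad\tilde\kappa=-m^2-(1-s_1)^2.
\]
For this equation, $m$ is a root of $\tilde\Phi$, and the corresponding class (b) consists of the algebroid solutions with limit
$\tilde\lambda_0=(1-s_1)/m$. By Proposition~\ref{prop:resb}, this class is nonempty iff $s_2\in J_m$ or $1-s_1\in J_{m+1}$. Since
$\mathrm{Re}\,s_1\leqslant0$, the latter condition means $s_1\in J_m$. So the class is nonempty iff \eqref{eq:resc} holds.

Let $\lambda$ be in class (c). The first equation in \eqref{eq:BT} gives $\tilde\lambda\to\tilde\lambda_0$. Either $\tilde\lambda$ belongs to the
class just described, or $f(\tilde\lambda)\equiv0$, in which case $s_1=1-m\in J_m$. In both cases \eqref{eq:resc} holds.

Conversely, let $\tilde\lambda$ belong to that class, and define
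\[
\lambda=\frac{m-(1-s_1)\tilde\lambda-\delta\tilde\lambda}{\nu tf(\tilde\lambda)}.
\]
If $f(\tilde\lambda_0)\neq0$, the numerator tends to $-mf(\tilde\lambda_0)$. Otherwise $\tilde\lambda_0=1$, and Lemma~\ref{lem:BB}(3) gives
$\tilde\lambda-1\sim ct^m$ with $c\neq0$. The numerator is then $\sim-2mct^m$, while $f(\tilde\lambda)\sim2ct^m$. In both cases
$\lambda\sim-m/(\nu t)$, so $\lambda$ is in class (c).
\end{proof}

\section{Finite Branching and the Monodromy Data}\label{sec:mon}
Let $\mathcal{T}$ be the universal covering of $0<|t|<1$, and let $\Theta\subset\mathcal{T}$ be closed and discrete. Consider a compatible
pair of $r\times r$ systems
\begin{equation}\label{eq:pair}
\partial_zY=A(z,t)Y,\qquad \delta Y=B(z,t)Y,\qquad t\in\mathcal{T}\setminus\Theta.
\end{equation}
We assume the following, where holomorphic means jointly in $z$ and $t$:
\begin{enumerate}
\item[(H1)] $A$ is rational in $z$, and holomorphic for $|t|<|z|<2$;
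\item[(H2)] $B$ is holomorphic for $|t|<|z|\leqslant\infty$;
\item[(H3)] $B+zA$ extends holomorphically to $|z|<2$.
\end{enumerate}
These conditions express that the outer singularities are fixed in the variable $z$, and the inner ones in the variable $z/t$.
The singularities may be irregular, ramified, or resonant.

Fix $t_0\in\mathcal{T}$ such that $t_0\me^{2\pi\mi k}\notin\Theta$ for all $k\in\mathbb{Z}$. Let $Y_0(z)$ be a fundamental solution of
$\partial_zY=A(z,t_0)Y$ on the universal covering of the annulus $|t_0|<|z|<2$, and let $Y_0(z\me^{2\pi\mi})=Y_0(z)M$. Define $\fa_\infty$
(resp., $\fa_0$) as the set of constant matrices $C$ for which $Y_0CY_0^{-1}$ is single-valued and extends holomorphically to
$|t_0|<|z|\leqslant\infty$ (resp., to $|z|<2$). These sets are algebras that contain $I$ and commute with $M$. The inverse and a logarithm of
an invertible matrix are polynomials in that matrix, so both can be taken within these algebras.

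\begin{theorem}\label{th:iso}
For $n\in\mathbb{N}$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $A(z,t_0\me^{2\pi\mi n})=gA(z,t_0)g^{-1}$ for a constant matrix $g$;
\item[\rm(ii)] $M^n=C_\infty C_0$ for some $C_\infty\in\fa_\infty$ and $C_0\in\fa_0$.
\end{enumerate}
If they hold, then there are matrices $g(t)$, for $|t|\leqslant|t_0|$ and $t\notin\Theta$, such that $\hat A=g(t)^{-1}A(z,t)g(t)$ depends on
$t$ only through $\xi=(t/t_0)^{1/n}$. Moreover, for small $\xi$, each Laurent coefficient of $\hat A$ at $z=\infty$ coincides with a function
meromorphic at $\xi=0$.
\end{theorem}

The proof needs a lemma on Riemann--Hilbert problems whose jump has a pole in the parameter. Let $\cW$ be the Banach algebra of absolutely
convergent $r\times r$ Fourier series on $|z|=1$. Let $\cW_+$ and $\cW_-$ be its subalgebras of series in nonnegative and nonpositive powers
of $z$. Denote by $\Pi_+$ the projection onto $\cW_+$, and by $\Pi_\ell$ the projection onto the powers $z^j$ with $j<-\ell$.

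\begin{lemma}\label{lem:RH}
Let $J(\xi)$ and $J(\xi)^{-1}$ be holomorphic $\cW$-valued functions for $0<|\xi|<1$. Suppose that, for some $k,\ell\in\mathbb{N}$,
\begin{equation}\label{eq:est}
\|J^{\pm1}\|=\cO(|\xi|^{-k}),\qquad\|\Pi_\ell J^{-1}\|=\cO(|\xi|^{k+1}),\qquad\xi\to0.
\end{equation}
Let $\Xi$ be a set accumulating at $0$. Suppose that for each $\xi\in\Xi$ there is $\hat G=I+\sum_{j\geqslant1}\hat G_jz^{-j}$, invertible in $\cW_-$,
such that $\hat GJ$ is an invertible element of $\cW_+$. Then $\hat G$ is unique, and for small $\xi\in\Xi$ each $\hat G_j$ coincides with a
function meromorphic at $\xi=0$.
\end{lemma}
\begin{proof}
Let $H\in\cW_-$ have constant term $I$ and satisfy $HJ\in\cW_+$. Then $H\hat G^{-1}=(HJ)(\hat GJ)^{-1}$ lies in $\cW_-\cap\cW_+$, so $H=\hat G$.

Define the operator $\cK(\xi)H=\Pi_\ell\big(\Pi_+(HJ)J^{-1}\big)$ on $\cW$. Since $\Pi_+(HJ)$ has no negative powers, the last factor can be
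replaced by $\Pi_\ell J^{-1}$. By \eqref{eq:est}, $\|\cK\|=\cO(|\xi|)$. So $\cK$ is holomorphic at $\xi=0$, and so is $(1-\cK)^{-1}$, in a disc
$\mathbb{D}$ about $0$. As $\Pi_+(\hat GJ)=\hat GJ$, we have $\cK\hat G=\Pi_\ell\hat G$, whence
\begin{equation}\label{eq:tail}
\hat G=(1-\cK)^{-1}\big(I+\hat G_1z^{-1}+\dots+\hat G_\ell z^{-\ell}\big),\qquad\xi\in\Xi\cap\mathbb{D}.
\end{equation}

Now regard $\hat G_1,\ldots,\hat G_\ell$ as unknowns, and let $H$ be the right-hand side of \eqref{eq:tail}. It differs from
$I+\dots+\hat G_\ell z^{-\ell}$ only in the powers below $-\ell$. The condition $HJ\in\cW_+$ is a countable system of inhomogeneous linear
equations for these $\ell r^2$ unknowns, with coefficients meromorphic in $\mathbb{D}$. By the first paragraph, it has exactly one solution for
$\xi\in\Xi\cap\mathbb{D}$. So some minor of order $\ell r^2$ of its matrix is not identically zero, and this minor has no zeros in a punctured
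neighbourhood of $0$. Cramer's rule proves the claim for $j\leqslant\ell$, and \eqref{eq:tail} proves it for $j>\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
\textbf{(1)} \emph{The gluing identity.} Choose $S$, a polynomial in $M$, with $\me^{2\pi\mi S}=M$. The function $Y_0z^{-S}$ is holomorphic and
invertible in the annulus. Birkhoff's factorization theorem (see, e.g., \cite{Sibuya}) writes such a function as a product of an outer factor,
a diagonal matrix of integer powers of $z$, and an inner factor, in either order. Thus
\begin{equation}\label{eq:Birk}
Y_0=F_\infty(z)L(z)z^S=F_0(z)N(z)z^S.
\end{equation}
Here $F_\infty$ is holomorphic and invertible for $|t_0|<|z|\leqslant\infty$, and $F_0$ for $|z|<2$. The functions $L^{\pm1}$ are holomorphic for
$0<|z|<2$, with at most a pole at $0$. The functions $N^{\pm1}$ are holomorphic for $|t_0|<|z|<\infty$, with at most a pole at $\infty$.

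Let $|t|\leqslant|t_0|$, $t\notin\Theta$, and put $s=t/t_0$. Join $t_0$ to $t$ by a path in $\{|t|\leqslant|t_0|\}\setminus\Theta$, and continue $Y_0$
along it as a solution $Y(z,t)$ of \eqref{eq:pair}. This solution is defined on the universal covering of $|t|<|z|<2$. On that covering, define
$G$ and $U$ by
\begin{equation}\label{eq:GU}
Y(z,t)=G(z,t)L(z)z^S=U(z,t)N(z/s)(z/s)^S.
\end{equation}
For fixed $z$, the function $G$ solves $\delta G=BG$, with initial value $F_\infty(z)$. By (H2), $G$ is single-valued, holomorphic, and invertible
for $|t_0|<|z|\leqslant\infty$, and hence for $|t|<|z|\leqslant\infty$. For fixed $z_0$, the function $U(sz_0,t)$ solves the linear equation in $t$
with coefficient $(B+zA)|_{z=sz_0}$ and initial value $F_0(z_0)$. By (H3), $U$ is single-valued, holomorphic, and invertible for $|z|<2|s|$.
Since $|t|<2|s|$, the same holds for $|z|<2$. From \eqref{eq:GU},
\begin{equation}\label{eq:glue}
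G(z,t)\,L(z)\,s^S\,N(z/s)^{-1}=U(z,t).
\end{equation}

\textbf{(2)} \emph{{\rm(i)} implies {\rm(ii)}.} Take $t=t_0\me^{2\pi\mi n}$, so that $s^S=M^n$. By (i), $Y(z,t)=gY_0(z)C$ for a constant invertible
matrix $C$. Equations \eqref{eq:Birk}--\eqref{eq:glue} give
\[
G=g\,(Y_0CY_0^{-1})\,F_\infty,\qquad U=g\,(Y_0CM^nY_0^{-1})\,F_0.
\]
Hence $C\in\fa_\infty$ and $CM^n\in\fa_0$, which proves (ii).

\textbf{(3)} \emph{Removal of the transcendental factors.} Assume (ii). The matrices $C_\infty$ and $C_0$ are invertible and commute with $M$, and
hence with each other. Write $C_\infty=\me^{2\pi\mi S_\infty}$ and $C_0=\me^{2\pi\mi S_0}$, where $S_\infty\in\fa_\infty$ and $S_0\in\fa_0$ are
polynomials in $C_\infty$ and $C_0$. The matrices $S,S_\infty,S_0$ commute, so $K=nS-S_\infty-S_0$ satisfies $\me^{2\pi\mi K}=I$. Therefore $K$ is
diagonalizable with integer eigenvalues, $\xi^K$ is a Laurent polynomial in $\xi$, and
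\[
s^S=\xi^{S_\infty}\,\xi^K\,\xi^{S_0}.
\]
The function $L\xi^{S_\infty}L^{-1}=F_\infty^{-1}(Y_0\xi^{S_\infty}Y_0^{-1})F_\infty$ extends holomorphically and invertibly to $0<|z|\leqslant\infty$,
because $\xi^{\pm S_\infty}\in\fa_\infty$. Likewise, $N\xi^{-S_0}N^{-1}$ extends to an invertible entire function. Put
\[
G_*=G\cdot L\xi^{S_\infty}L^{-1},\qquad U_*=U\cdot\big(N\xi^{-S_0}N^{-1}\big)(z/s).
\]
These functions have the same holomorphy and invertibility properties as $G$ and $U$, and \eqref{eq:glue} becomes
\begin{equation}\label{eq:J}
G_*J=U_*,\qquad J=L(z)\,\xi^K\,N(z/\xi^n)^{-1}.
\end{equation}

\textbf{(4)} \emph{Meromorphic dependence on $\xi$.} Let $d$ bound the orders of the poles of $L^{\pm1}$ and $N^{\pm1}$. Then
$N(z/\xi^n)=\sum_{j\geqslant-d}N_j\xi^{nj}z^{-j}$ with $\sum\|N_j\|<\infty$, and similarly for $N^{-1}$. So $J^{\pm1}$ are holomorphic $\cW$-valued
functions of $\xi$, with poles of order at most some $k$ at $\xi=0$. In $J^{-1}=N(z/\xi^n)\xi^{-K}L^{-1}$, the powers of $z$ below $-\ell$ come only
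from the terms with $j>\ell-d$. Hence \eqref{eq:est} holds for large $\ell$.

Put $g(t)=G_*(\infty,t)$ and $\hat G=g(t)^{-1}G_*$. By \eqref{eq:J} and the uniqueness argument in Lemma~\ref{lem:RH}, $\hat G$ depends only on
$\xi$. By the same lemma, its Taylor coefficients at $z=\infty$ are meromorphic at $\xi=0$. Finally, $Y=G_*\,Lz^S\,\xi^{-S_\infty}$, so
\[
g(t)^{-1}A\,g(t)=(\partial_z\hat G)\hat G^{-1}+\hat GA_\infty\hat G^{-1},\qquad
A_\infty=F_\infty^{-1}A(z,t_0)F_\infty-F_\infty^{-1}F_\infty'.
\]
The function $A_\infty$ is independent of $t$ and meromorphic at $z=\infty$. Each Laurent coefficient of $\hat A$ is thus a polynomial, with constant
coefficients, in the entries of finitely many $\hat G_j$. This proves the last assertion. Since $t_0$ and $t_0\me^{2\pi\mi n}$ both correspond to
$\xi=1$, it also proves (i).
\end{proof}

\begin{remark}
Conditions (H1)--(H3) hold for the Schlesinger system of any rank, with
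\[
A=\frac{A_0}{z}+\frac{A_1}{z-t}+\frac{A_2}{z-2},\qquad B=-\frac{tA_1}{z-t}.
\]
So, if a solution is finitely branched at $t=0$ up to conjugation, then all polynomial invariants of $(A_0,A_1,A_2)$ have Puiseux expansions there.
For $r=2$ this is the Schlesinger counterpart of Iwasaki's theorem \cite{Iw}.
\hfill$\blacksquare$\end{remark}

\begin{corollary}\label{cor:alg}
Let $\lambda$ be a solution of \eqref{eq:E}, and let $M$ be the monodromy matrix of $\partial_wY=\cA Y$ along a large circle.
\begin{enumerate}
\item[\rm(1)] If $\lambda(t\me^{2\pi\mi n})\equiv\lambda(t)$, then $\lambda$ is a meromorphic function of $t^{1/n}$ in the whole plane, including the origin.
\item[\rm(2)] Either $\lambda$ is single-valued, or the number of its branches, finite or infinite, equals the order of $M$ in $\mathrm{PSL}_2(\mathbb{C})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Theta$ consist of the poles of $\lambda$ and the zeros of $f(\lambda)$. In the variable $z=tw$, the pair \eqref{eq:AB} takes the form
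\eqref{eq:pair}, with
\[
2A=P+\frac{zQ+tR}{z^2-\eta t^2},\qquad 2B=t\lambda P-\frac{\eta t^2Q+tzR}{z^2-\eta t^2},\qquad 2(B+zA)=(z+t\lambda)P+Q.
\]
So (H1)--(H3) hold. The first three Laurent coefficients of $2A$ at infinity are $P$, $Q$, and $tR$. For any matrix $Z$,
\[
(P+\nu)Z(P-\nu)=4Z_{12}\begin{pmatrix}\nu\\\hat\alpha\end{pmatrix}\begin{pmatrix}\hat\alpha&-\nu\end{pmatrix}.
\]
Hence $\lambda$ is determined by
\[
(P+\nu)R(P-\nu)=-\lambda\,(P+\nu)Q(P-\nu),\qquad (P+\nu)Q(P-\nu)\neq0,
\]
and these relations are invariant under simultaneous conjugation of $P,Q,R$. Therefore condition (ii) of Theorem~\ref{th:iso} implies that $\lambda$
is a meromorphic function of $t^{1/n}$ near the origin, and so everywhere. Conversely, if $\lambda(t\me^{2\pi\mi n})\equiv\lambda(t)$, then (i) holds
with $g=I$. This proves (1), and shows that $\lambda(t\me^{2\pi\mi n})\equiv\lambda(t)$ iff (ii) holds.

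If $M$ is scalar, (ii) holds with $n=1$. Otherwise the centralizer of $M$ is the two-dimensional algebra $\mathbb{C}[M]$, so each of $\fa_0$ and
$\fa_\infty$ is either $\mathbb{C}I$ or $\mathbb{C}[M]$. If one of them is $\mathbb{C}[M]$, then (ii) again holds with $n=1$. If both are
$\mathbb{C}I$, then (ii) says that $M^n$ is scalar. This proves (2).
\end{proof}

\begin{remark}
In particular, $\lambda$ is algebroid whenever $\operatorname{tr}M=2\cos\pi\sigma$ with $\sigma\in\mathbb{Q}\setminus\mathbb{Z}$. Part (2) is the
analogue, for all parameters, of the characterization by a Stokes multiplier given for \eqref{eq:dP3} with $a=0$ in \cite[Section 5]{KV23}.
\hfill$\blacksquare$\end{remark}

\section{Algebroid Solutions}\label{sec:alg}
\begin{theorem}\label{th:main}
Let $\eta\in\{0,1\}$, and let $\alpha,\beta,\gamma,\kappa\in\mathbb{C}$ be such that $\Phi\not\equiv0$ and $\Psi\not\equiv0$. Every finitely valued
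solution of \eqref{eq:E} is algebroid. The finitely valued solutions are exactly the following, each listed once.
\begin{enumerate}
\item[\rm(a)] For each $\sigma\in\mathbb{Q}\cap(0,1)$ and each $c\neq0$, one solution $\lambda=ct^{-\sigma}(1+o(1))$. It is $(\den\sigma)$-valued.
\item[\rm(b)] For each pair $\pm\sigma$ of nonzero roots of $\Phi$, the solutions described below, with $v=\lambda$ and $v(0)=\gamma/\sigma^2$.
\item[\rm(c)] If $\Psi$ has a pair $\pm\sigma$ of nonzero roots, the solutions described below, with $v=t\lambda$ and $v(0)=-\alpha/\beta$.
\item[\rm(d)] If $\eta=1$ and $\gamma=\kappa=0$, one solution holomorphic at $t=0$ for each value $\lambda(0)\neq\pm1$.
\end{enumerate}
In {\rm(b)} and {\rm(c)}, take $\sigma>0$ if $\sigma$ is real. There are three cases.
\begin{enumerate}
\item[\rm(1)] If $\sigma\notin\mathbb{Q}$, there is one solution, and $v$ is holomorphic at $t=0$.
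\item[\rm(2)] If $\sigma\in\mathbb{Q}\setminus\mathbb{Z}$, there is one solution with $v=v_0$ holomorphic at $t=0$. In addition, for each $c\neq0$
there is one solution with $v=v_0(t)+ct^\sigma(1+o(1))$, which is $(\den\sigma)$-valued.
\item[\rm(3)] If $\sigma=m\in\mathbb{N}$, there are no solutions unless \eqref{eq:resb} holds in {\rm(b)}, or \eqref{eq:resc} holds in {\rm(c)}.
If the condition holds, there is one solution with $v$ holomorphic at $t=0$ for each value of the coefficient of $t^m$ in $v$.
\end{enumerate}
If $\eta=1$ and $\gamma/\sigma^2=\pm1$, the constant $\lambda\equiv\gamma/\sigma^2$ is to be deleted from {\rm(b)}.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:alg}(1), every finitely valued solution is algebroid. Conversely, by the Painlev\'e property, every local solution with a
Puiseux expansion continues to an algebroid one. The list follows from Proposition~\ref{prop:classes}, Lemma~\ref{lem:BB}, and
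Propositions~\ref{prop:resb} and \ref{prop:resc}. In (a) and (2), the solution is a series in $t^{1/\den\sigma}$ that contains a nonzero term whose
exponent has denominator $\den\sigma$. So it has exactly $\den\sigma$ branches.
\end{proof}

\begin{corollary}
For $n\geqslant2$, the $n$-valued solutions of \eqref{eq:E} form exactly $\varphi(n)+k_\Phi+k_\Psi$ families, each parametrized by
$c\in\mathbb{C}\setminus\{0\}$. Here $\varphi$ is Euler's totient function, and $k_\Phi\leqslant2$ and $k_\Psi\leqslant1$ are the numbers of distinct
positive rational roots of $\Phi$ and $\Psi$ with denominator $n$.
\end{corollary}

\begin{remark}\label{rem:tau}
By \eqref{eq:to5}, Theorem~\ref{th:main} applies to \eqref{eq:P5} with the same numbers of branches. By \eqref{eq:to3}, it applies to \eqref{eq:P3},
where $t=\tau^2$ and the number of branches in $\tau$ is $\den(2\sigma)$ instead of $\den\sigma$. The single-valued solutions of \eqref{eq:P3} are thus
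those that are single-valued in $t$, together with the families for which $\den\sigma=2$. All of them are meromorphic in $\mathbb{C}$.
\hfill$\blacksquare$\end{remark}

\begin{corollary}\label{cor:dP3}
For any $a\in\mathbb{C}$, the finitely valued solutions of \eqref{eq:dP3} are exactly the following, and all of them are algebroid:
\begin{enumerate}
\item[\rm(1)] $u=c\,\tau^{1-2\sigma}(1+o(1))$, one for each $\sigma\in\mathbb{Q}\cap(0,1)$ and $c\neq0$, with $\den(2\sigma)$ branches;
\item[\rm(2)] if $\mi a\notin\mathbb{Z}$, one odd meromorphic solution $u_0=-b\tau/(2a)+\cO(\tau^3)$;
\item[\rm(3)] if $\mi a\in\mathbb{Q}\setminus\mathbb{Z}$, the solutions $u=u_0+c\,\tau^{1+2|a|}(1+o(1))$, one for each $c\neq0$, with $\den(2|a|)$ branches.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $\eta=0$ and $(\alpha,\beta,\gamma,\kappa)=(-2\varepsilon,0,ab/2,b^2/4)$, so $\Phi(\sigma)=b^2(\sigma^2+a^2)/4$ and $\Psi=-4$. Class (c) is
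empty and \eqref{eq:resb} never holds. Apply Theorem~\ref{th:main} and Remark~\ref{rem:tau}.
\end{proof}

\begin{remark}
For $a=0$ and $\sigma=2\rho$, item (1) gives the solutions of \cite[Theorem 3.1 and Corollary 3.1]{KV23}. Corollary~\ref{cor:dP3} shows that these
exhaust the finitely valued solutions, and that the same list holds for every $a\in\mi\mathbb{Z}$. The solution $u_0$ is the one studied in \cite{Kit19}.
\hfill$\blacksquare$\end{remark}

\begin{thebibliography}{99}
\bibitem{BP} A.~D.~Bruno and A.~V.~Parusnikova, Local expansions of solutions to the fifth Painlev\'e equation, \emph{Dokl. Math.} \textbf{83} (2011).
\bibitem{CGL} M.~Cafasso, P.~Gavrylenko, and O.~Lisovyy, Tau functions as Widom constants, \emph{Comm. Math. Phys.} \textbf{365} (2019).
\bibitem{Cousin} G.~Cousin, Algebraic isomonodromic deformations of logarithmic connections on the Riemann sphere and finite braid group orbits on
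character varieties, arXiv:1501.02753.
\bibitem{GL} P.~Gavrylenko and O.~Lisovyy, Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions,
\emph{Comm. Math. Phys.} \textbf{363} (2018).
\bibitem{GS} R.~G\'erard and Y.~Sibuya, \'Etude de certains syst\`emes de Pfaff avec singularit\'es, in Lecture Notes in Math. \textbf{712}, Springer, 1979.
\bibitem{GLS} V.~I.~Gromak, I.~Laine, and S.~Shimomura, \emph{Painlev\'e Differential Equations in the Complex Plane}, de Gruyter, 2002.
\bibitem{GH} M.~A.~Guest and C.~Hertling, \emph{Painlev\'e III: A Case Study in the Geometry of Meromorphic Connections}, Lecture Notes in Math.
\textbf{2198}, Springer, 2017.
\bibitem{Iw} K.~Iwasaki, Finite branch solutions to Painlev\'e VI around a fixed singular point, \emph{Adv. Math.} \textbf{217} (2008); arXiv:0704.0679.
\bibitem{Jimbo} M.~Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, \emph{Publ. RIMS} \textbf{18} (1982), 1137--1161.
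\bibitem{JM} M.~Jimbo and T.~Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II,
\emph{Physica D} \textbf{2} (1981), 407--448.
\bibitem{KO} K.~Kaneko and Y.~Ohyama, Meromorphic Painlev\'e transcendents at a fixed singularity, \emph{Math. Nachr.} \textbf{286} (2013).
\bibitem{Kit19} A.~V.~Kitaev, Meromorphic solution of the degenerate third Painlev\'e equation vanishing at the origin, \emph{SIGMA} \textbf{15} (2019), 046.
\bibitem{KV23} A.~V.~Kitaev and A.~Vartanian, Algebroid solutions of the degenerate third Painlev\'e equation for vanishing formal monodromy parameter,
arXiv:2304.05671.
\bibitem{KV25} A.~V.~Kitaev and A.~Vartanian, The degenerate third Painlev\'e equation: complete asymptotic classification of solutions in the
neighbourhood of the regular singular point, arXiv:2503.11912.
\bibitem{LT} O.~Lisovyy and Yu.~Tykhyy, Algebraic solutions of the sixth Painlev\'e equation, \emph{J. Geom. Phys.} \textbf{85} (2014).
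\bibitem{Sh87} S.~Shimomura, A family of solutions of a nonlinear ordinary differential equation and its application to Painlev\'e equations
(III), (V) and (VI), \emph{J. Math. Soc. Japan} \textbf{39} (1987).
\bibitem{Sh16} S.~Shimomura, Critical behaviours of the fifth Painlev\'e transcendents and the monodromy data, arXiv:1602.08808.
\bibitem{Sibuya} Y.~Sibuya, \emph{Linear Differential Equations in the Complex Domain: Problems of Analytic Continuation}, Amer. Math. Soc., 1990.
\end{thebibliography}
\end{document}
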